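\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{descentlemma}[theorem]{Descent lemma}
\newtheorem{nilpotencelemma}[theorem]{Nilpotence lemma}
\newtheorem{surgerylemma}[theorem]{Surgery lemma}

\def\proofend{\hbox to 1em{\hss}\hfill $\blacksquare $\bigskip }

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Sph{{\mathbb S}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\MinVol{\operatorname{MinVol}}
\def\Ext{\operatorname{Ext}}

\begin{document}

\title{A note on minimal volume and bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
In this note we decide whether bordism invariants which are finer than ordinary homology can obstruct the vanishing of the minimal volume. We show that they cannot, for any tangential structure. The problem arises from the work of Gromov, Cheeger-Gromov and Paternain-Petean on collapsing, and we first recall what is known there. More on collapsing with bounded curvature can be found in Rong's survey \cite{Ro}.

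The minimal volume $\MinVol(M)$ of a closed smooth manifold is the infimum of the volumes of all metrics with sectional curvature in $[-1,1]$. It is positive if the Euler characteristic, a Pontryagin number or the simplicial volume is non-zero \cite{Gr}. Cheeger and Gromov \cite{ChGr} proved that it vanishes if $M$ carries a polarized $F$-structure, that is, a compatible system of locally free local torus actions. It is a well-known open question whether $\MinVol(M)=0$ for every simply connected $M$ of odd dimension. Paternain and Petean \cite{PaPe1} raised the possibility that all these manifolds have polarized $F$-structures, and they confirmed this for a large class of $5$-manifolds.

The model for their suggestion is scalar curvature. There existence problems are reduced to bordism by surgery and then solved by finding good representatives of the bordism classes \cite{GrLa,St,Pe}. For collapsing, little is known about such representatives. The closest result seems to be that every spin bordism class contains a manifold whose volume collapses with curvature bounded from \emph{below} \cite{PaPe2}.

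To state the problem let $\xi:B\to BO$ be a fibration and let $\Omega_n^\xi=\pi_n(M\xi)$ be the bordism group of closed $n$-manifolds with a lift of the stable normal Gauss map to $B$. The fundamental class defines a homomorphism
$$h:\Omega_n^\xi\to H_n(B;\Z^{w}),\qquad w=w_1(\xi),$$
which is the Hurewicz map of the Thom spectrum $M\xi$. The classical bordism obstructions to $\MinVol=0$ factor through $h$. The kernel of $h$ contains the more subtle information, for example all stable homotopy groups of spheres in positive degrees if $B$ is contractible. For positive scalar curvature this kernel does carry an obstruction, the $\alpha$-invariant \cite{Hi}. One has to ask whether the same happens for the minimal volume.

We will prove that every class in the kernel of $h$ contains a manifold $N$ with $\MinVol(N)=0$. If $B$ is connected and has finite skeleta, then $N\to B$ can be made $[\frac{n-1}2]$-connected, which is best possible in general (see Theorem \ref{main} and its corollaries). These are statements about bordism classes. They do not settle the question for individual simply connected manifolds, and we say at the end what is missing.

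Our representatives are glued together from flat bundles whose fiber is a maximal torus of $SU(p)$, $p$ a prime, with monodromy in $\Z/p$. Such bundles realize the transfer map of Kahn and Priddy \cite{KaPr}. For $p=2$ this is close to Koschorke's description of that map by circle bundles \cite{Ko}. The idea of analyzing a geometric transfer with the Adams spectral sequence is due to Stolz \cite{St}. Gluing arguments of Baas-Sullivan type were used by F\"uhring \cite{Fu} to pass from bordism to homology for positive scalar curvature. Surgery in a region where a single circle acts appears in \cite{PaPe1}.

We use a special kind of $F$-structure. A \emph{regular structure} on a compact manifold $N$ consists of finitely many open sets $U_i$, free smooth actions of non-trivial tori $T_i$ on $U_i$ and smooth functions $f_i:N\to\R$ such that
\begin{enumerate}
\item the sets $\{f_i>0\}$ cover $N$ and $\{f_i\geq 0\}\subset U_i$,
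\item $U_i\cap U_l$ and $f_l|_{U_i}$ are $T_i$-invariant, and $T_i$ and $T_l$ commute on $U_i\cap U_l$,
\item on each $U_I=\bigcap_{i\in I}U_i$ the isotropy group of $T_I=\prod_{i\in I}T_i$ is locally constant.
\end{enumerate}
If $N$ has a boundary we require all data to be products on a collar. A free circle action is an example. So is a \emph{flat torus bundle}, by which we mean a bundle with fiber a torus and locally constant automorphisms as transition functions. Here the $T_i$ act by translations over trivializing open sets and the $f_i$ come from the base.

A closed manifold with a regular structure has zero minimal volume. Indeed, consider for $I\neq\emptyset$ the open set on which $f_i>0$ and $f_i>f_l$ for all $i\in I$, $l\notin I$. These sets cover $N$, and two of them meet only if their index sets are nested. On each component $T_I$ acts through a non-trivial quotient torus which acts freely. This is a polarized $F$-structure, so the theorem of Cheeger and Gromov applies.

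A map on $N$ is \emph{invariant} if it is $T_i$-invariant on $U_i$ for all $i$. We allow ourselves to \emph{shrink} a regular structure. This means that we replace the $f_i$ by smooth functions $f_i'$ of $(f_1,f_2,\ldots)$ which still satisfy the first condition, and $U_i$ by $\{f_i'>-\epsilon\}$ for a small $\epsilon>0$.

\begin{lemma}\label{tools} Let $N$ have a regular structure and let $X$ be a smooth manifold.
\begin{enumerate}
\item[(a)] After shrinking, a continuous invariant map $g:N\to X$ is homotopic through invariant maps to an arbitrarily close smooth one which is transverse to finitely many given smooth maps into $X$. The homotopy may be taken constant near $\partial N$ if $g$ already has these properties there.
\item[(b)] Let $g:N\to X$ be smooth, invariant and transverse to a proper map $X'\to X$. Then the actions on the first factor define a regular structure on $N\times_XX'$.
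\item[(c)] Let $N$ be closed, let $c$ be a regular value of a smooth invariant map $z:N\to\R^m$ and put $F=z^{-1}(c)$. Then there are a manifold $N'$ with a regular structure and an equivariant map $N'\to N$ homotopic to a diffeomorphism, such that $N'$ contains a copy of $F\times D^m$ on which this map is the projection to $F$ and the structure is pulled back from $F$.
\item[(d)] Let $N_+$ and $N_-$ have regular structures and common boundary $F$. Suppose that the two induced families $(U_i,T_i,f_i)$ on $F$ together form a regular structure. Then $N_+\cup F\times[0,1]\cup N_-$ has a regular structure extending the given ones. A map which is invariant on $N_\pm$ and constant in the direction of $[0,1]$ is invariant.
\end{enumerate}
\end{lemma}

\noindent In (b), and in similar situations below, maps are understood to be products near boundaries.

\medskip
\noindent {\bf Proof:} (a) Embed $X$ in a Euclidean space, with tubular retraction $r$, and approximate $g$ by a smooth map $g_0$ into this space. Choose $\epsilon$ with $\{f_i\geq-2\epsilon\}\subset U_i$. Let $\psi_i:N\to[0,1]$ be a smooth function of $f_i$ which is $1$ for $f_i\geq-\epsilon$ and $0$ for $f_i\leq-2\epsilon$. Define successively
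$$g_i=\psi_i\int_{T_i}g_{i-1}(t\,\cdot\,)\,dt+(1-\psi_i)\,g_{i-1}.$$
Since $g$ is invariant, the distance to $g$ does not increase. By the second condition above, $g_i$ is $T_l$-invariant on $\{f_l>-\epsilon\}$ for $l\leq i$. So the last of these maps, say $\bar g$, is invariant after shrinking. For almost every small vector $v$ the map $r\circ(\bar g+v)$ has the required transversality, and the retracted linear homotopy to $g$ is invariant. In the relative case take $g_0=g$ on a collar and cut off $v$ by a function of the collar coordinate.

(b) Pull back the $U_i$ and the $f_i$. The isotropy groups do not change.

(c) Choose a ball of regular values around $c$. Let $\phi:\R^m\to\R^m$ be a smooth map which is the identity outside this ball, maps the ball into itself and sends a smaller ball $D^m$ to $c$. Apply (b) to $z$ and $\phi$. All maps in the linear homotopy from the identity to $\phi$ are transverse to $z$. Hence the corresponding fiber products form a bundle over $[0,1]$, and $N'\to N$ is homotopic to a diffeomorphism.

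(d) Extend both families over $F\times[0,1]$ as products. Choose cut-off functions $\psi_\pm$ of the interval coordinate, equal to $1$ near $N_\pm$ and to $0$ near $N_\mp$, with $\max(\psi_+,\psi_-)=1$. Replace each function $f_i$ belonging to $N_\pm$ by $\psi_\pm(f_i+1)-1$, extended by $-1$, and remove $N_\mp$ from $U_i$.\proofend

Let $\Omega_n^\xi(K)=\pi_n(M\xi\wedge K_+)$ be the bordism group of a space $K$. We call a class \emph{regular} if it is represented by a closed $\xi$-manifold, possibly empty, with a regular structure and an invariant map to $K$. The $\xi$-structure need not be invariant. The regular classes form a subgroup.

Now fix a prime $p$. The group $\Z/p$ acts by cyclic permutations on the torus
$$T=\{(z_1,\ldots,z_p)\in (S^1)^p\mid z_1\cdots z_p=1\}$$
and on its Lie algebra $\mathfrak t$. Embed $T$ equivariantly in a representation $U$. The tangent bundle of $T$ is $T\times\mathfrak t$, so the normal bundle of $T$ in $\mathfrak t\oplus U$ is $T\times U$. Let $L=S^{2l+1}/(\Z/p)$ be a lens space, let $E=S^{2l+1}\times_{\Z/p}T\to L$ be the associated flat torus bundle and let $\mathfrak t_L$ and $U_L$ be the associated vector bundles. Adding a complement of $U_L$ we obtain a fiberwise embedding of $E$ in $\mathfrak t_L\oplus\R^d$ with framed normal bundle of rank $d$.

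Let $A$ be the fiberwise one-point compactification of $\mathfrak t_L\oplus\R^d$. It contains $L$ as the zero section. The Pontryagin-Thom construction gives a smooth map $t:A\to S^d$ with a regular value $o$ such that $t^{-1}(o)=E$. We denote the mapping cone of $t$ by $Y$. The inclusion of $S^d$, with its bounding framing, defines a framed bordism class $[S^d]$ of $Y$.

\begin{descentlemma}\label{descent} Let $x\in\Omega_n^\xi(K)$. If $x\times[S^d]\in\Omega_{n+d}^\xi(K\times Y)$ is regular, then $x$ is regular.\end{descentlemma}

\noindent {\bf Proof:} Let $M$ represent $x$, let $N$ be a regular representative of $x\times[S^d]$ and let $V\to K\times Y$ be a bordism from $M\times S^d$ to $N$. The cone coordinate of $Y$ is an invariant function on $N$. We apply Lemma \ref{tools} (a) and (c) to it. So we may assume that $N$ is cut by a hypersurface $N_1$ into a part $N_0$, whose image misses the vertex of the cone, and a part whose image misses $S^d$, and that the structure and the map to $K\times Y$ are products near $N_1$.

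Extend this cut over $V$ by a hypersurface $W$ with $\partial W=N_1$, using a smooth approximation of the cone coordinate. The complement of the vertex retracts to $S^d$. Hence the part of $V$ between $M\times S^d$ and $N_0\cup W$ shows that
$$x\times[S^d]=[N_0\cup W]\in\Omega_{n+d}^\xi(K\times S^d).$$
The map $q:N_0\cup W\to S^d$ is invariant on $N_0$. On $W$ it has the form $t\circ a$, where $a:W\to A$ is invariant on $N_1$.

Scaling in the fibers gives a homotopy $e:E\times[0,1]\to A$, stationary near its ends, from the inclusion of $E$ to the composition $E\to L\subset A$. By Lemma \ref{tools} (a) on $N_1$ and ordinary transversality on $W$ we may assume that $a$ and $a|_{N_1}$ are smooth and transverse to $E$, to $L$ and to $e$. The homotopy of $a|_{N_1}$ which is needed for this is inserted into a collar of $N_0$. By the relative form of (a) we may then assume that $q$ is smooth and transverse to $o$, and still invariant on $N_0$. Taking the preimage of $o$ we see that $x$ is represented by $P_0\cup a^{-1}(E)$, where $P_0=q^{-1}(o)\cap N_0$.

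The framing of $E$ in $A$ induces a stable normal framing of the map $e$. Hence the fiber product $W\times_A(E\times[0,1])$ is a $\xi$-manifold over $K$. It is a bordism relative boundary from $a^{-1}(E)$ to $P_1\cup P_2$, where
$$P_1=N_1\times_A(E\times[0,1]),\qquad P_2=a^{-1}(L)\times_LE.$$
Thus $x=[P_0\cup P_1\cup P_2]$.

By Lemma \ref{tools} (b) the structure of $N_0$ induces a regular structure on $P_0\cup P_1$. The piece $P_2$ is a flat torus bundle, and we give it the regular structure pulled back from $E\to L$. The map to $K$ is invariant on both pieces. Their common boundary is $(a^{-1}(L)\cap N_1)\times_LE$. On it the tori of $N_1$ act on the first factor and preserve the map to $L$, while the tori of $P_2$ act on the fibers of the second factor. So the two families together form a regular structure, and Lemma \ref{tools} (d) completes the proof.\proofend

Next we identify the stable map behind $t$. Write $\Sph$ for the sphere spectrum. The transfer $\mathrm{tr}:\Sigma^\infty(B\Z/p)_+\simeq\Sph\vee\Sigma^\infty B\Z/p\to\Sph$ has degree $p$ on the first summand. On the second summand, which we take to be the fiber of the projection to $\Sph$, it is the Kahn-Priddy map $\lambda$. Let $C$ be the cofiber of $\lambda$ and $C_L\subset C$ the cofiber of its restriction to $L$.

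The map $t$ factors through the Thom space of $\mathfrak t_L\oplus\R^d$. This Thom space is a stable summand of $A$ because the section at infinity is a retract. On it $t$ is induced by the equivariant collapse map $S^{\mathfrak t\oplus U}\to T_+\wedge S^U\to S^U$. The restriction of the collapse map to $S^U$ is, by its definition, the equivariant Euler characteristic of $T$ (cf. \cite{BeGo}). It has degree $\chi(T)=0$, and degree $\chi(T^{\Z/p})=p$ on the fixed points. So it is the element $p-[\Z/p]$ of the Burnside ring, which induces $p-\mathrm{tr}$ on $\Sigma^\infty L_+$ and $-\lambda$ on $\Sigma^\infty L$. Passing to cofibers we obtain a stable map
\begin{equation}\label{compare}
\Sigma^dC_L\to\Sigma^\infty Y\quad\mbox{which extends the identity of }S^d.
\end{equation}

For the next lemma let $\A$ be the mod $p$ Steenrod algebra, $\Lambda\subset\A$ the exterior algebra on the Bockstein $\beta$ and $h_0\in\Ext^{1,1}_\A(\F_p,\F_p)$ the class which detects $p$. Unless stated otherwise homology and cohomology have coefficients in $\F_p$. We need the following form of the vanishing theorem of Adams and Liulevicius \cite{Ad,Li} (see also \cite{MiWi}). For every integer $b$ there is an $s_0$ such that $\Ext_\A^{s,s}(H,\F_p)=0$ for $s\geq s_0$ and for all $\A$-modules $H$ which are free over $\Lambda$ and zero in degrees below $b$.

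\begin{nilpotencelemma}\label{nil} Let $x\in\pi_n(M\xi)$ have $p$-power order and $h(x)=0$. Then $x$ maps to zero in $\pi_n(M\xi\wedge C^{\wedge k})$ for large $k$.\end{nilpotencelemma}

\noindent {\bf Proof:} We may localize at $p$. Let $J$ be the fiber of $\Sph\to H\Z$. By Cartan's computation \cite{Ca} the $p$-local integral homology groups of $J$ are finite $\F_p$-vector spaces, concentrated in positive degrees. Choose a finite spectrum $J'$ without integral homology above degree $n$ and a map $J'\to J$ which is an isomorphism on integral homology in degrees $\leq n$. Since $h(x)=0$ and $M\xi$ is connective, $x$ comes from $\pi_n(M\xi\wedge J')$. So it suffices to show that $J'\to\Sph\to C^{\wedge k}$ is null for large $k$.

Let $X$ be the Spanier-Whitehead dual of $J'$ and let $z\in\pi_0(X)$ correspond to $J'\to\Sph$. The module $H^*X$ is free over $\Lambda$, and $z$ has positive Adams filtration. We have to show that $z$ dies in $X\wedge C^{\wedge k}$. The vanishing theorem gives one number $s_0$ for $H^*(X\wedge J')$ and for all the modules $H^*(X\wedge C^{\wedge k})$. In particular $h_0^{s_0}$ annihilates the identity in $\Ext_\A(H^*X,H^*X)$. Let $\B\subset\A$ be a finite sub-Hopf algebra which agrees with $\A$ in so many degrees that $\Ext_\A^{s,s}=\Ext_\B^{s,s}$ for $s\leq s_0$ and all the modules $H^*(X\wedge C^{\wedge k})$.

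We claim that for some $m$ the bottom class of $H^*(\Sph/p\wedge C^{\wedge m})$ generates a free $\B$-module. Here $\Sph/p$ is the Moore spectrum. The fiber of $\mathrm{tr}$ is the stunted lens spectrum with cells in dimensions $\geq-1$. (Dualize the cell structure $S^0\cup(\Z/p\times e^1)\cup(\Z/p\times e^2)$ of the representation sphere $S^\C$ and take homotopy orbits.) For odd $p$ its cohomology is the part of degree $\geq-1$ in $H^*(B\Z/p)[u^{-1}]$, where $|v|=1$ and $u=\beta v$. The primitive elements $Q_i$ and $P^{\Delta_i}$ of $\A$ (see \cite{Mi}) act on the bottom class by
$$Q_i(vu^{-1})=u^{p^i-1},\qquad P^{\Delta_i}(vu^{-1})=-vu^{p^i-2}.$$
For $p=2$ the bottom class is $v^{-1}$, and $Q_iv^{-1}=v^{2^{i+1}-2}$, $Sq^2v^{-1}=v$. The cofiber of $\mathrm{tr}$ is obtained from $C$ by attaching a $1$-cell. So every primitive of degree $>1$ acts non-trivially on the bottom class of $C$, and so does $Sq^2$ if $p=2$.

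Dually, the image of $H_*C\to\A_*$ contains an algebra generator in each degree $>1$ in which there is one. It also contains $1$ and the square of the generator of degree one. The latter generator lies in the image of $H_*(\Sph/p)$, and under smash products these images get multiplied. Since the quotient $\B_*$ of $\A_*$ is finite, $H_*(\Sph/p\wedge C^{\wedge m})\to\B_*$ is onto for large $m$. This proves the claim.

We now work in the stable category of $\B$-modules, in which maps factoring through free modules are zero. Put $D=H^*(C^{\wedge m})$ and let $\epsilon:D\to\F_p$ be the restriction to the bottom cell. Free $\B$-modules are injective. By the claim $H^*(\Sph/p)\otimes D$ is therefore the sum of $\B$ and a module concentrated in positive degrees. It follows that the composition
$$H^*(\Sph/p)\otimes D\longrightarrow D\stackrel{\epsilon}{\longrightarrow}\F_p$$
is stably zero. In the exact triangle determined by the first arrow the next map is $h_0\otimes1_D$. Hence $\epsilon$ factors through $h_0\otimes1_D$, and $\epsilon^{\otimes s_0}$ factors through $h_0^{s_0}\otimes1_{D^{\otimes s_0}}$. By the choice of $s_0$ the map $1_{H^*X}\otimes\epsilon^{\otimes s_0}$ is stably zero. It remains so after tensoring with any module.

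Thus for every $k$ the inclusion $X\wedge C^{\wedge k}\to X\wedge C^{\wedge(k+ms_0)}$ induces zero on $\Ext_\A^{s,s}$ for $1\leq s\leq s_0$. It takes elements of $\pi_0$ of Adams filtration $s$ to elements of filtration $>s$. After $s_0$ such steps the image of $z$ has filtration $\geq s_0$. The spectra involved are bounded below and their homotopy groups are finite $p$-groups, so the Adams spectral sequence converges. By the vanishing theorem the image of $z$ is zero.\proofend

The manifolds produced by these two lemmas may have many components and large fundamental groups. We improve them by surgery. A sphere will in general cross many of the sets $U_i$, and the tori may have large dimension. The point of the next proof is that the sphere can nevertheless be moved into an invariant submanifold of codimension two, next to which a new circle action is available.

\begin{surgerylemma}\label{surgery} Let $B$ be connected and of the homotopy type of a CW-complex with finite skeleta. Let $N$ be a closed $\xi$-manifold of dimension $n\geq3$ with a regular structure. Then $N$ is $\xi$-bordant to a manifold $N'$ with a regular structure such that $N'\to B$ is $[\frac{n-1}2]$-connected.\end{surgerylemma}

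\noindent {\bf Proof:} After adding a bounding $S^1\times S^{n-1}$ we may assume that $N$ is not empty. Suppose that $N\to B$ is $j$-connected, where $j\geq 0$ and $2j+3\leq n$. Then it can be made $(j+1)$-connected by attaching finitely many $(j+1)$-cells to $N$ along a map $S\to N$, where $S$ is a disjoint union of $j$-spheres. We will achieve the same effect by a $\xi$-bordism which preserves the existence of a regular structure.

We first put $S$ into general position. Replace each $T_i$ by a circle subgroup. The structure stays regular. After subtracting small generic constants from the $f_i$, each set $H_I=\{f_i=f_l\mbox{ for all }i,l\in I\}$ is a submanifold of codimension $|I|-1$. Put
$$C_i=\{f_i=\max_lf_l\},\qquad I(y)=\{i\mid y\in C_i\},\qquad O(y)=T_{I(y)}\cdot y.$$
The set $I(y)$ is constant along $O(y)$. By the third condition, $U_I\to U_I/T_I$ is a submersion onto a manifold, with fibers of dimension $\leq|I|$.

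The pairs $(y,y')$ with $y\in H_I\cap U_I$ and $y'\in T_Iy$ form submanifolds of $N\times N$ of codimension $\geq n-1>2j$. For $|I|\leq j+1$ consider the $1$-jets of maps $S\to N$ with target in $H_I\cap U_I$ which are not injective after projection to $U_I/T_I$. They form a set of codimension at least $(|I|-1)+(n-|I|-j+1)>j$. By multijet transversality we may therefore assume that $S$ is embedded and transverse to all $H_I$, and that
$$O(y)\cap S=\{y\},\qquad T_yO(y)\cap T_yS=0\qquad\mbox{for all }y\in S.$$

Let $\mathcal Z$ be the space of smooth functions on $N$ which vanish on $S$ and which, for every $i$, are $T_i$-invariant near $C_i$. Let $y\in S$ and $I=I(y)$. The point $O(y)$ of $U_I/T_I$ has a neighborhood whose preimage misses the $C_i$ with $i\notin I$ and in which the image of $S$ is a closed $j$-dimensional submanifold. Every smooth function which is compactly supported in this neighborhood and vanishes on the submanifold defines an element of $\mathcal Z$. So the differentials of $\mathcal Z$ span a subspace of $T_y^*N$ of dimension at least $n-|I|-j$.

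We claim that there is a $z\in\mathcal Z\otimes\C$ which has real rank $2$ at all points of $S$. We argue by downward induction over the compact sets $S_s=\{y\in S\mid |I(y)|\geq s\}$, which are empty for $s>j+1$. Suppose $z$ has rank $2$ along $S_{s+1}$. The points of $S_s$ where the rank is smaller have a compact neighborhood $S'$ in $S_s$ which misses $S_{s+1}$. Choose a finite-dimensional subspace $\mathcal Z'\subset\mathcal Z$ whose differentials span at least $m=n-s-j$ dimensions at every point of $S'$. The real $2\times m$-matrices of rank $<2$ have codimension $m-1$, whereas $S'$ lies in finitely many manifolds of dimension $j-s+1<m-1$. By Sard's theorem $z+z'$ has rank $2$ along $S'$ for almost all $z'\in\mathcal Z'\otimes\C$. If $z'$ is small the rank is $2$ along all of $S_s$. This proves the claim.

Shrink the structure by using smooth approximations of $f_i-\max_lf_l+\delta$, with $\delta>0$ small, as the new $f_i$. Then $z$ is invariant. Let $c$ be a regular value of $z$ close to $0$. Since $z$ is a submersion near $S$, a small isotopy moves $S$ into $F=z^{-1}(c)$. By Lemma \ref{tools} (c) we may assume that $N$ contains $F\times D^2$ with the structure pulled back from $F$. An annulus around the center of $D^2$ gives a subset $V\times S^1$ of $N$, where $V=F\times[0,1]$, and we push $S$ into the interior of $V\times\{1\}$.

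The $\xi$-structure on $V\times S^1$ extends over $F\times D^2$. So it is the product of a $\xi$-structure on $V$ and the bounding framing of $S^1$. The spheres in $S$ come with null-homotopies in $B$ and lie below the middle dimension of $V$. Hence they can be framed so that surgery on them is a $\xi$-bordism relative boundary from $V$ to a manifold $V'$ (see \cite{Kr}, \S 3). Put
$$N'=\bigl(N\setminus\mathrm{int}(V\times S^1)\bigr)\cup(V'\times S^1).$$
We let $S^1$ act freely on $V'\times S^1$. On the boundary this rotation commutes with the old tori, which act on the factor $F$. By Lemma \ref{tools} (d) the manifold $N'$ has a regular structure.

The product of the trace with $S^1$ gives a $\xi$-bordism $W$ from $N$ to $N'$. Up to homotopy $W$ is obtained from $N$ by attaching the prescribed $(j+1)$-cells and some $(j+2)$-cells. So $W\to B$ is $(j+1)$-connected. From $N'$ it is obtained by attaching cells of dimension $\geq n-j-1\geq j+2$. Hence $N'\to B$ is $(j+1)$-connected as well, and the lemma follows by induction on $j$.\proofend

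\begin{theorem}\label{main} Let $\xi:B\to BO$ be any fibration and let $x,y\in\Omega_n^\xi$ have the same fundamental class in $H_n(B;\Z^w)$. Suppose that $y$ is regular, for example $y=0$. Then $x$ contains a manifold $N$ with a regular structure. In particular $\MinVol(N)=0$.

If $n\geq3$ and $B$ is connected and has finite skeleta up to homotopy, then $N$ can be chosen such that $N\to B$ is $[\frac{n-1}2]$-connected.\end{theorem}

\noindent {\bf Proof:} The regular classes form a subgroup, so for the first statement we may assume $h(x)=0$. The Hurewicz map of a spectrum is a rational isomorphism. Hence $x$ has finite order, and we may assume that the order is a power of a prime $p$.

By the nilpotence lemma $x$ dies in $M\xi\wedge C^{\wedge k}$ for some $k$, and hence in $M\xi\wedge C_L^{\wedge k}$ for a lens space $L$ of large dimension. Form the space $Y$ for this $L$. The class $[S^d]$ is the image of the bottom cell under $\Sigma^\infty S^d\to\Sigma^\infty Y\to\Sigma^\infty Y_+$, where the second map is the inclusion of the reduced summand. So (\ref{compare}) shows that
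$$x\times[S^d]\times\ldots\times[S^d]=0\in\Omega^\xi_{n+kd}(Y^k).$$
This class is regular, being represented by the empty manifold. Applying the descent lemma with $K=Y^{k-1},Y^{k-2},\ldots,\mathrm{pt}$ we find that $x$ is regular. The second statement follows from the surgery lemma.\proofend

\begin{corollary} For every $\xi$ the number $\inf\{\MinVol(M)\mid M\in x\}$ depends only on the fundamental class $h(x)$ of $x\in\Omega_n^\xi$.\end{corollary}

\noindent {\bf Proof:} Let $h(x)=h(y)$ and $M\in y$. By the theorem $x-y$ contains a manifold $N$ with $\MinVol(N)=0$. The disjoint union of $M$ and $N$ lies in $x$ and has the same minimal volume as $M$.\proofend

\begin{corollary} For $n\geq3$ every element of the $n$-th stable homotopy group of spheres is represented by an $[\frac{n-3}2]$-connected framed manifold of zero minimal volume. If $n$ is divisible by $4$ the connectivity cannot be improved for any element.\end{corollary}

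\noindent {\bf Proof:} Apply the theorem with $B$ contractible. If $n$ is divisible by $4$, then an $(\frac n2-1)$-connected $n$-manifold has Euler characteristic at least $2$ and hence positive minimal volume.\proofend

\noindent In particular this applies to the classes of Kervaire invariant one in these dimensions, which contain no homotopy sphere.

Finally we apply the theorem to a given manifold. Call a map $f:N\to M$ tangential if $f^*TM$ is stably isomorphic to $TN$.

\begin{corollary}\label{given} Let $M$ be closed, connected and oriented of dimension $n\geq3$. Suppose that for every prime $p$ there is a tangential map of degree prime to $p$ from a closed $n$-manifold with a regular structure to $M$. Then the identity of $M$ is normally bordant to an $[\frac{n-1}2]$-connected map $N\to M$ with $\MinVol(N)=0$.\end{corollary}

\noindent {\bf Proof:} Let $\xi$ be the normal Gauss map of $M$, turned into a fibration. Then $h:\Omega_n^\xi\to H_n(M;\Z)=\Z$ is the degree. By assumption it maps the subgroup of regular classes onto $\Z$. Now apply the theorem to the class of the identity.\proofend

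Two steps separate this from the vanishing of the minimal volume of a simply connected manifold of odd dimension $2k+1$, and we have not been able to carry out either. One is to verify the hypothesis of Corollary \ref{given}, which asks only for degrees and can be checked one prime at a time. The other is to preserve a regular structure under surgeries on $k$-spheres, where the general position argument of the surgery lemma breaks down.

\end{document}
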